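\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Lop}{L_{\mathrm a}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fl}{\overrightarrow{\lambda}}
\newcommand{\fr}{\overrightarrow{\rho}}
\newcommand{\bl}{\overleftarrow{\lambda}}
\newcommand{\br}{\overleftarrow{\rho}}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\textbf{[#1]}}

\title[A short proof of the classification of universal lifts]{Universal lifts to the tensor and free products:\\ A short proof of the classification}
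\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerhold, Hasebe and Ulrich classified the universal ways of lifting operators to the tensor product and to the free product of pre-Hilbert spaces, and obtained from this continuous families of two-faced independences. We give a short, self-contained proof of their classification. Associativity with a one-dimensional factor shows that a lift is either boolean or unital. A unital lift to the free product is then determined by three substitutions into a single identity, with no induction on the length of words. The continuous parameters come from conjugating the standard lifts by unitary cocycles, so the deformed lifts need no separate verification.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Under natural axioms, non-commutative random variables can be independent in exactly five ways, called tensor, free, boolean, monotone and antimonotone \cite{Mur03,Mur13}. For tuples of random variables there are more possibilities. Voiculescu's bi-freeness \cite{Voi14} and Liu's free-boolean independence \cite{Liu19} are examples of such \emph{multi-faced} independences, which were axiomatized by Manzel and Sch\"urmann \cite{MS17}.

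Gerhold, Hasebe and Ulrich \cite{GHU23} studied these independences through their operator models. They introduced \emph{universal lifts}, showed that any $m$ universal lifts to the same product of spaces define an $m$-faced independence, and found all universal lifts to the tensor product and to the free product. Their list also supplies the positivity of the continuous families in the later combinatorial work of Gerhold and Var\v{s}o \cite{GV24}. To our knowledge, the classification has so far had only its original proof.

\subsection{The deformed lifts}\label{sub:lifts}
Let $H=\C\Omega\oplus\hat H$ and $G=\C\Omega\oplus\hat G$ be pre-Hilbert spaces with a distinguished unit vector $\Omega$. Write $P$ for the projection onto $\C\Omega$, $P^\perp=\id-P$, and $\T$ for the unit circle. For an adjointable operator $T$ put
\[
T_0=0,\qquad T_\gamma=D_\gamma TD_\gamma^*,\quad\text{where } D_\gamma=P+\gamma P^\perp\quad(\gamma\in\T).
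\]
For $\gamma,\delta\in\T\cup\{0\}$, operators $T$ on $H$ and $S$ on $G$ are lifted to $H\otimes G$ by
\begin{equation}\label{eq:tensor}
\lambda^\gamma(T)=T\otimes P+T_\gamma\otimes P^\perp,\qquad
\rho^\delta(S)=P\otimes S+P^\perp\otimes S_\delta .
\end{equation}
The free product $H*G$ is spanned by the words whose letters lie alternately in $\hat H$ and $\hat G$, with $\Omega$ as the empty word. For $h\in H$ and a nonempty word $w$ beginning in $\hat G$, put
\begin{equation}\label{eq:free}
\fl^\gamma(T)h=Th,\qquad \fl^\gamma(T)(hw)=(T_\gamma h)w .
\end{equation}
Exchanging the roles of $H$ and $G$ defines $\fr^\delta(S)$. If $R$ is the unitary which reverses words, then $\bl^\gamma(T)=R\fl^\gamma(T)R$ and $\br^\delta(S)=R\fr^\delta(S)R$ act on the other end of a word. For either product, the lifts with parameter $0$ are called \emph{boolean}. They extend an operator by zero on the orthogonal complement of its domain.

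\subsection{Main results}
We reprove the following theorem. Its terms are explained in Definition \ref{def:lift}.

\begin{thm}[{\cite[Theorems 5.4 and 6.1]{GHU23}}]\label{thm:main}\
\begin{enumerate}[label=\rm(\arabic*)]
\item The left universal lifts to the tensor product are exactly the $\lambda^\gamma$, and the right ones are exactly the $\rho^\gamma$, where $\gamma\in\T\cup\{0\}$. The pair $(\lambda^\gamma,\rho^\delta)$ is a universal lift if and only if $\gamma=\delta$ or $\gamma\delta=0$.
\item The left universal lifts to the free product are exactly the $\fl^\gamma$ and $\bl^\gamma$, and the right ones are exactly the $\fr^\gamma$ and $\br^\gamma$, where $\gamma\in\T\cup\{0\}$. The universal lifts are exactly the pairs $(\fl^\gamma,\fr^\delta)$ and $(\bl^\gamma,\br^\delta)$ with $(\gamma,\delta)\in\T^2\cup\{(0,0)\}$.
\end{enumerate}
\end{thm}

The only coincidences in these lists are $\fl^0=\bl^0$ and $\fr^0=\br^0$, as one sees by lifting an operator that maps $\Omega$ to a letter and applying it to a letter of the other space.

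Most of the work in \cite{GHU23} concerns the free product. A spanning lemma for tensor powers is used there to show that a lifted creation operator acts on words of each length by a universal combination of permutations. The coefficients are then found by an induction on the length with three cases \cite[Lemmas 6.5--6.7]{GHU23}. Associativity of the deformed lifts is checked on a list of types of words. We replace these arguments by three observations.
\begin{enumerate}[label=(\roman*)]
\item Associativity with $\C\Omega$ as first factor forces a left lift to be boolean or unital (Lemma \ref{lm:dichotomy}).
\item Each parameter can be created or removed by conjugation with a unitary that counts ascents and descents in a word (Lemma \ref{lm:twist}). Words of the tensor product have no descents. This explains why there is one circle of parameters in part (1) and a torus in part (2).
\item Once a new letter $e$ is adjoined, a word $w$ of any length is a single letter of a larger free product, and so is the word $ex$. Substituting $ex$ for $e$ gives the action of a creation operator on $w$ directly (Proposition \ref{prop:left}).
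\end{enumerate}

\begin{rmq}
Three ideas are taken from \cite{GHU23}: the reduction to rank-one operators (Lemma 5.1 there), the use of phases to find the action on one letter (Lemma 5.2 there), and the use of associativity to read a long word as one letter (proof of Lemma 6.7 there). We prove what we need of them below. The undeformed free lift goes back to \cite{Avi82,Voi85}. Twisting by a cocycle is a standard device, see \cite{Dri90}, and weights which distinguish ascents from descents occur in the Fock spaces of Lenczewski and Sa{\l}apata \cite{LS07}.
\end{rmq}

\subsection{General structure of the article}
Section \ref{sec:setup} fixes notation and Section \ref{sec:general} contains the arguments common to both products. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:tensor} and \ref{sec:free}. Section \ref{sec:states}, which is not needed for the proof, determines when two tuples of lifts define the same independence.

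\section{Setup, notation and remarks}\label{sec:setup}

All pre-Hilbert spaces are complex and carry a distinguished unit vector $\Omega$. Inner products are linear in the second argument. An \emph{arrow} is a linear isometry which preserves $\Omega$; it need not have an adjoint. The $*$-algebra of adjointable operators on $H$ is $\Lop(H)$. For $h\in H$ define $t_h\in\Lop(H)$ by $t_hk=\langle\Omega,k\rangle h$. Then
\[
t_\Omega=P,\qquad Tt_h=t_{Th},\qquad t_hP=t_h,\qquad t_h^*k=\langle h,k\rangle\Omega .
\]
We reserve $E=\C\Omega\oplus\C e$ and $F=\C\Omega\oplus\C f$ for two-dimensional spaces, with unit vectors $e,f\perp\Omega$.

The symbol $\boxtimes$ stands for $\otimes$ or $*$. Both products are algebraic orthogonal sums
\[
H_1\boxtimes\dots\boxtimes H_n=\C\Omega\oplus\bigoplus_{r\ge1}\ \bigoplus_{(k_1,\dots,k_r)}\hat H_{k_1}\otimes\dots\otimes\hat H_{k_r}.
\]
For $*$ the inner sum is over the tuples with $k_i\ne k_{i+1}$ for all $i$. For $\otimes$ it is over the strictly increasing tuples, the legs equal to $\Omega$ being omitted. We write elementary tensors as \emph{words} $x_1\cdots x_r$ and extend concatenation bilinearly, with $\Omega$ as neutral element. Products of arrows act letter by letter. Each $H_k$ is a subspace of the product, and $\C\Omega\boxtimes H=H=H\boxtimes\C\Omega$. Iterated products are identified by erasing brackets. In particular, every vector of $H_2\boxtimes H_3$ orthogonal to $\Omega$ is a single letter of $H_1\boxtimes(H_2\boxtimes H_3)$.

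We abbreviate $\lambda_{H_1\boxtimes H_2,H_3}$ to $\lambda_{12,3}$, and so on, and we drop subscripts when the spaces are clear.

\begin{defi}[{\cite[Definition 3.2]{GHU23}}]\label{def:lift}
A \emph{left universal lift} is a family of $*$-homomorphisms $\lambda_{H,G}\colon\Lop(H)\to\Lop(H\boxtimes G)$, not assumed unital, such that the following hold.
\begin{itemize}
\item (Restriction) $\lambda_{H,G}(T)h=Th$ for $h\in H$.
\item (Universality) If $V\colon H\to H'$ and $W\colon G\to G'$ are arrows, and $T\in\Lop(H)$ and $S\in\Lop(H')$ satisfy $VT=SV$ and $VT^*=S^*V$, then
\[
(V\boxtimes W)\lambda_{H,G}(T)=\lambda_{H',G'}(S)(V\boxtimes W).
\]
\item (Left associativity) $\lambda_{1,23}=\lambda_{12,3}\circ\lambda_{1,2}$.
\end{itemize}
A \emph{right universal lift} $\rho_{H,G}\colon\Lop(G)\to\Lop(H\boxtimes G)$ satisfies the mirror images of these axioms, the last being $\rho_{12,3}=\rho_{1,23}\circ\rho_{2,3}$. A \emph{universal lift} is a pair $(\lambda,\rho)$ of a left and a right universal lift with
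\begin{itemize}
\item (Middle associativity) $\rho_{1,23}\circ\lambda_{2,3}=\lambda_{12,3}\circ\rho_{1,2}$.
\end{itemize}
\end{defi}

\begin{rmq}\label{rmq:flip}
The canonical identification $H\boxtimes G\cong G\boxtimes H$ exchanges left and right universal lifts and preserves middle associativity. On the lifts of Subsection \ref{sub:lifts} it exchanges the symbols $\lambda$ and $\rho$, keeping the parameter and the direction. The classification of right lifts therefore follows from that of left lifts.
\end{rmq}

\section{Universal lifts and twists}\label{sec:general}

\subsection{Boolean and unital lifts}
In this subsection $\lambda$ is a left universal lift for $\boxtimes$.

\begin{lm}\label{lm:rank}
For arrows $V\colon H\to H'$, $W\colon G\to G'$ and $h\in H$,
\begin{equation}\label{eq:nat}
(V\boxtimes W)\lambda_{H,G}(t_h)=\lambda_{H',G'}(t_{Vh})(V\boxtimes W).
\end{equation}
For each $\xi\in H\boxtimes G$ there are $h_1,\dots,h_n\in H$ such that, for all $T\in\Lop(H)$,
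\begin{equation}\label{eq:expand}
\lambda(T)\xi=\sum_{i=1}^n\lambda(t_{Th_i})\lambda(t_{h_i}^*)\xi .
\end{equation}
\end{lm}

\begin{proof}
We have $Vt_h=t_{Vh}V$ and $Vt_h^*=t_{Vh}^*V$, so universality gives \eqref{eq:nat}. Choose a finite-dimensional subspace $H_0\ni\Omega$ of $H$ with $\xi\in H_0\boxtimes G$, and an orthonormal basis $(h_i)$ of $H_0$. Let $Q=\sum t_{h_i}t_{h_i}^*$ be the projection onto $H_0$. The self-adjoint operator $\id-Q$ vanishes on $H_0$, so $\lambda(\id-Q)\xi=0$ by universality. Thus $\lambda(T)\xi=\lambda(TQ)\xi$, which is \eqref{eq:expand}.
\end{proof}

\begin{lm}\label{lm:dichotomy}
Either $\lambda$ is the boolean lift, or, for all $H$ and $G$,
\begin{equation}\label{eq:unital}
\lambda_{H,G}(\id)=\id\qquad\text{and}\qquad\lambda_{H,G}(P)y=y\quad(y\in G).
\end{equation}
In the second case we call $\lambda$ \emph{unital}.
\end{lm}

\begin{proof}
Let $S_G=\lambda_{\C\Omega,G}(\id)$, a projection on $\C\Omega\boxtimes G=G$ which fixes $\Omega$. Since $\id=t_\Omega$ on $\C\Omega$, equation \eqref{eq:nat} shows that $WS_G=S_{G'}W$ for each arrow $W\colon G\to G'$, and that $\lambda_{H,G}(P)$ restricts to $S_G$ on $G$. As $E$ is two-dimensional, $S_E$ is $P$ or $\id$. Every unit vector of $\hat G$ is the image of $e$ under an arrow. Hence either $S_G=P$ for all $G$, or $S_G=\id$ for all $G$.

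Left associativity for the triple $(\C\Omega,H,G)$ reads
\[
\lambda_{H,G}(S_H)=S_{H\boxtimes G}.
\]
In the second case this gives \eqref{eq:unital}. In the first case it gives $\lambda(P)=P$, so $\lambda(t_h)=\lambda(t_h)P$ is the rank-one operator $t_h$ on $H\boxtimes G$. Its adjoint vanishes on $H^\perp$. By \eqref{eq:expand}, every $\lambda(T)$ then vanishes on $H^\perp$, and $\lambda$ is boolean.
\end{proof}

\begin{lm}\label{lm:letter}
If $\lambda$ is unital, there are $a,b\in\C$ with $|a|^2+|b|^2=1$ such that
\begin{equation}\label{eq:letter}
\lambda_{H,G}(t_x)y=a\,xy+b\,yx
\end{equation}
for all $H,G$ and all $x\in\hat H$, $y\in\hat G$. For the tensor product the second term is absent and $b=0$.
\end{lm}

\begin{proof}
Let $v=\lambda_{E,F}(t_e)f$. By \eqref{eq:nat}, $(D_\alpha\boxtimes D_\beta)v=\alpha\beta v$ for all $\alpha,\beta\in\T$. So $v$ involves only words containing exactly one $e$ and one $f$, that is, $v=a\,ef+b\,fe$. By \eqref{eq:unital}, $\|v\|^2=\langle f,\lambda(P)f\rangle=1$. For unit vectors $x,y$, apply \eqref{eq:nat} to the arrows $e\mapsto x$ and $f\mapsto y$. The general case follows by scaling.
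\end{proof}

\subsection{Twisting}
We write $\Ad U$ for conjugation by a unitary $U$.

\begin{defi}
A \emph{twist} is a family of unitaries $\Phi_{H,G}$ on $H\boxtimes G$ which fix $H$ and $G$ pointwise, satisfy $\Phi_{H',G'}(V\boxtimes W)=(V\boxtimes W)\Phi_{H,G}$ for all arrows $V,W$, and obey the cocycle identity
\begin{equation}\label{eq:cocycle}
\Phi_{12,3}(\Phi_{1,2}\boxtimes\id)=\Phi_{1,23}(\id\boxtimes\Phi_{2,3}).
\end{equation}
\end{defi}

\begin{lm}\label{lm:twist}
Conjugation by a twist preserves left universal lifts, right universal lifts and universal lifts.
\end{lm}

\begin{proof}
Put $\lambda'=\Ad\Phi\circ\lambda$ and $\rho'=\Ad\Phi\circ\rho$. Restriction and universality follow from the first two properties of $\Phi$. For unitary arrows $V,W$, universality says that $\lambda\circ\Ad V=\Ad(V\boxtimes W)\circ\lambda$, and likewise for $\rho$. If $U$ is the unitary in \eqref{eq:cocycle}, we get
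\begin{align*}
\lambda'_{12,3}\circ\lambda'_{1,2}&=\Ad\Phi_{12,3}\circ\Ad(\Phi_{1,2}\boxtimes\id)\circ\lambda_{12,3}\circ\lambda_{1,2}=\Ad U\circ\lambda_{12,3}\circ\lambda_{1,2},\\
\lambda'_{1,23}&=\Ad\Phi_{1,23}\circ\Ad(\id\boxtimes\Phi_{2,3})\circ\lambda_{1,23}=\Ad U\circ\lambda_{1,23}.
\end{align*}
The first computation applies equally to the other three composites in the associativity axioms, and the second applies to $\rho_{12,3}$. Both sides of each axiom are thus conjugated by the same unitary $U$.
\end{proof}

\begin{ex}\label{ex:twists}
For $\alpha,\beta\in\T$, let $\Phi^{\alpha,\beta}$ multiply the summand $\hat H_{k_1}\otimes\dots\otimes\hat H_{k_r}$ of $H_1\boxtimes H_2$ by $\alpha^p\beta^q$, where
\[
p=\#\{i:k_i<k_{i+1}\},\qquad q=\#\{i:k_i>k_{i+1}\}.
\]
This is a twist. Indeed, both sides of \eqref{eq:cocycle} act by the same rule on $H_1\boxtimes H_2\boxtimes H_3$, because each pair of neighbouring letters is counted once, by the inner or by the outer factor. On the free product the reversal $R$ is also a twist, since both sides of \eqref{eq:cocycle} reverse the whole word.

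On the vectors $hw$ in \eqref{eq:free}, with $w$ fixed, $\Phi^{\alpha,\beta}$ acts as a scalar multiple of $hw\mapsto(D_\alpha h)w$, and $D_\alpha T_\gamma D_\alpha^*=T_{\alpha\gamma}$. So $\Phi^{\alpha,\beta}$ turns $\fl^\gamma$ into $\fl^{\alpha\gamma}$. In general the parameter is multiplied by $\alpha$ or $\beta$ according to whether the lift creates an ascent or a descent:
\begin{equation}\label{eq:action}
(\lambda^\gamma,\rho^\delta)\mapsto(\lambda^{\alpha\gamma},\rho^{\alpha\delta}),\quad
(\fl^\gamma,\fr^\delta)\mapsto(\fl^{\alpha\gamma},\fr^{\beta\delta}),\quad
(\bl^\gamma,\br^\delta)\mapsto(\bl^{\beta\gamma},\br^{\alpha\delta}).
\end{equation}
By definition, $R$ exchanges $(\fl^\gamma,\fr^\delta)$ and $(\bl^\gamma,\br^\delta)$.
\end{ex}

All lists in Theorem \ref{thm:main} are therefore stable under these twists and their inverses, and we may twist a lift before identifying it. Twisting preserves unitality, and it replaces the vector $\lambda(t_x)y$ in \eqref{eq:letter} by its image under the twist.

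\section{Universal lifts to the tensor product}\label{sec:tensor}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]\
\step{Existence}
The projections $Q_0=P$ and $Q_1=\id$ fix $\Omega$, commute with arrows, and satisfy $Q_i\otimes Q_i=Q_i$. For $i,j\in\{0,1\}$ we have $\lambda^i(T)=T\otimes Q_i$ and $\rho^j(T)=Q_j\otimes T$. These $*$-homomorphisms satisfy restriction and universality. The two sides of left, middle and right associativity send $T$ to
\[
T\otimes Q_i\otimes Q_i,\qquad Q_j\otimes T\otimes Q_i,\qquad Q_j\otimes Q_j\otimes T,
\]
respectively. So the four pairs $(\lambda^i,\rho^j)$ are universal lifts. By \eqref{eq:action}, twisting them yields all pairs in the statement, and in particular all $\lambda^\gamma$ and $\rho^\delta$.

\step{Left lifts}
By Lemma \ref{lm:dichotomy} it suffices to consider a unital $\lambda$. After a twist, $a=1$ in \eqref{eq:letter}. Together with \eqref{eq:unital}, this says that $\lambda(t_h)y=h\otimes y$ for all $h\in H$ and $y\in\hat G$. Hence
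\[
\lambda(T)(h\otimes y)=\lambda(Tt_h)y=\lambda(t_{Th})y=Th\otimes y .
\]
The same formula for $y=\Omega$ is the restriction axiom. Thus $\lambda=\lambda^1$.

\step{Pairs}
Let $(\lambda^\gamma,\rho^\delta)$ be a universal lift with $\gamma,\delta\in\T$. After a twist, $\gamma=1$. For nonzero $x\in\hat H_1$, $y\in\hat H_2$ and $z\in\hat H_3$, formula \eqref{eq:tensor} gives
\[
\lambda^1_{12,3}(\rho^\delta_{1,2}(t_y))\,xz=\delta\,xyz,\qquad
\rho^\delta_{1,23}(\lambda^1_{2,3}(t_y))\,xz=xyz .
\]
No phase appears in the second formula because $z$ and $yz$ are both orthogonal to $\Omega$. Hence $\delta=1=\gamma$.
\end{proof}

\section{Universal lifts to the free product}\label{sec:free}

Theorem \ref{thm:main}\,(2) is the combination of the three propositions in this section, together with Remark \ref{rmq:flip}.

\begin{prop}\label{prop:exist}
For $(\gamma,\delta)\in\T^2\cup\{(0,0)\}$, the pairs $(\fl^\gamma,\fr^\delta)$ and $(\bl^\gamma,\br^\delta)$ are universal lifts.
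\end{prop}

\begin{proof}
By Lemma \ref{lm:twist} and Example \ref{ex:twists}, only $(\fl^0,\fr^0)$ and $(\fl^1,\fr^1)$ need to be considered. Formula \eqref{eq:free} has the form $T\oplus(T_\gamma\otimes\id)$, so it defines a $*$-homomorphism which satisfies restriction. Universality holds for $\gamma\in\{0,1\}$ because products of arrows act letter by letter.

Let $T\in\Lop(H_k)$ with $k\in\{1,2,3\}$. For the boolean pair, every way of lifting $T$ to $H_1*H_2*H_3$ extends $T$ by zero. For $(\fl^1,\fr^1)$, every way of lifting $T$ gives the map
\[
hw\mapsto(Th)w\qquad(h\in H_k,\ w\text{ a word not beginning in }\hat H_k).
\]
For a lift in one step this is the definition. For a lift in two steps, through the product of $H_k$ with $H_j$, write $w=uv$, where $u$ is the longest initial segment with letters in $\hat H_j\cup\hat H_k$. The outer lift leaves $v$ unchanged and applies the inner lift of $T$ to $hu$, which gives $(Th)u$. This proves all three associativity axioms.
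\end{proof}

The converse rests on one identity in $E*H*G$.

\begin{lm}\label{lm:key}
Let $\lambda$ be a unital left universal lift with constants $a,b$ as in \eqref{eq:letter}. Let $h\in H$ and $w\in H*G$ with $w\perp\Omega$, and put $\xi=\lambda_{E,H}(t_e)h$ and $v=\lambda_{H,G}(t_h)w$. Then
\begin{equation}\label{eq:key}
\lambda_{E*H,G}(t_\xi)w=a\,ev+b\,ve .
\end{equation}
\end{lm}

\begin{proof}
In $\Lop(E*H)$ we have $t_\xi=\lambda_{E,H}(t_e)t_h$. Left associativity, followed by \eqref{eq:nat} for the inclusion $H\subset E*H$, gives
\[
\lambda_{E*H,G}(t_\xi)w=\lambda_{E,H*G}(t_e)\,\lambda_{E*H,G}(t_h)w=\lambda_{E,H*G}(t_e)v .
\]
By restriction, $\langle\Omega,v\rangle=\langle t_h^*\Omega,w\rangle=0$. So $v$ is a single letter of $E*(H*G)$, and \eqref{eq:letter} applies.
\end{proof}

\begin{prop}\label{prop:left}
Every left universal lift to the free product equals $\fl^\gamma$ or $\bl^\gamma$ for some $\gamma\in\T\cup\{0\}$.
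\end{prop}

\begin{proof}
By Lemma \ref{lm:dichotomy} we may assume that the lift $\lambda$ is unital. We use \eqref{eq:key} three times.

\step{Step 1: one of $a,b$ vanishes}
Take nonzero letters $h=x\in\hat H$ and $w=y\in\hat G$. Then $\xi=a\,ex+b\,xe$. By \eqref{eq:letter}, the left side of \eqref{eq:key} is $a\,\xi y+b\,y\xi$, which contains the word $xey$ with coefficient $ab$. Every word on the right side begins or ends with $e$. Hence $ab=0$. After twisting we may assume $(a,b)=(1,0)$, and we must show that $\lambda=\fl^1$.

From now on $H$ and $G$ are arbitrary and $N\subset H*G$ is the range of $\lambda_{H,G}(P)$. It contains $\Omega$. Fix $w\in N$ with $w\perp\Omega$.

\step{Step 2: the words in $w$ begin in $\hat G$}
Take $h=\Omega$, so that $\xi=e$ and $v=w$. Let $K=H\oplus\C e\subset E*H$. By \eqref{eq:nat} and \eqref{eq:key},
\begin{equation}\label{eq:new}
\lambda_{K,G}(t_e)w=\lambda_{E*H,G}(t_e)w=ew .
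\end{equation}
In particular, $ew$ lies in $K*G$. In a word of $K*G$, the letter $e$ is never followed directly by a letter from $\hat H$. So $w$ is a linear combination of words beginning in $\hat G$.

\step{Step 3: substituting $ex$ for $e$}
Let $x\in\hat H$ be a unit vector. Then $ex\in E*H$ is a unit vector orthogonal to $H$. So there is an arrow $V\colon K\to E*H$ which fixes $H$ and maps $e$ to $ex$. Applying $V*\id$ to $\lambda_{K,G}(t_e)w=ew$ and using \eqref{eq:nat}, we obtain
\[
\lambda_{E*H,G}(t_{ex})w=exw .
\]
On the other hand, $h=x$ gives $\xi=ex$, so by \eqref{eq:key} the same vector equals $e\,(\lambda_{H,G}(t_x)w)$. Cancelling $e$ yields $\lambda_{H,G}(t_x)w=xw$.

\step{Step 4: conclusion}
We now know that
\[
\lambda(t_h)w=hw\qquad(h\in H,\ w\in N).
\]
Indeed, the case $h,w\perp\Omega$ is Step 3, the case $h=\Omega$ is the definition of $N$, and the case $w=\Omega$ is restriction. These vectors span $H*G$: take $T=\id$ in \eqref{eq:expand}, and use $\lambda(\id)=\id$ and the fact that $\lambda(t_h^*)=\lambda(P)\lambda(t_h^*)$ has its range in $N$. Finally,
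\[
\lambda(T)(hw)=\lambda(t_{Th})w=(Th)w=\fl^1(T)(hw),
\]
where the last equality holds by Step 2.
\end{proof}

\begin{prop}\label{prop:pairs}
Every universal lift to the free product is one of the pairs in Proposition \ref{prop:exist}.
\end{prop}

\begin{proof}
Suppose that $\lambda$ and $\rho$ are not both boolean. By Remark \ref{rmq:flip} we may assume that $\lambda$ is not boolean, and after twisting that $\lambda=\fl^1$. We know that $\rho$ is $\fr^\delta$ with $\delta\in\T$, or $\br^\delta$ with $\delta\in\T\cup\{0\}$. In the second case, for nonzero $x\in\hat H_1$, $y\in\hat H_2$ and $z\in\hat H_3$,
\[
\lambda_{12,3}(\rho_{1,2}(t_y))\,zx=yzx\ne\delta\,zxy=\rho_{1,23}(\lambda_{2,3}(t_y))\,zx .
\]
This contradicts middle associativity, so the first case holds.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\section{Multi-faced independence arising from the lifts}\label{sec:states}

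We recall the construction of \cite[Section 4]{GHU23}. An \emph{$m$-faced $*$-algebra} is a non-unital free product $A=A^{(1)}\sqcup\dots\sqcup A^{(m)}$ of $*$-algebras. A \emph{state} on $A$ is a functional $\langle\Omega,\pi(\cdot)\Omega\rangle$, where $\pi$ is a $*$-representation on a pre-Hilbert space. Let $L=(\lambda^{(i)},\rho^{(i)})_{i=1}^m$ be a tuple of universal lifts for $\boxtimes$, and let $\pi_k$ realize a state $\varphi_k$ on $A_k$ for $k=1,2$. Define the representation $\pi_1\odot_L\pi_2$ of $A_1\sqcup A_2$ to be $\lambda^{(i)}\circ\pi_1$ on $A_1^{(i)}$ and $\rho^{(i)}\circ\pi_2$ on $A_2^{(i)}$. Its vector state at $\Omega$ is denoted $\varphi_1\odot_L\varphi_2$.

This state does not depend on the choice of the $\pi_k$. Indeed, the GNS space of $\varphi_k$ maps into the space of $\pi_k$ by an intertwining arrow, and by universality the product of these two arrows is again an intertwiner. It follows that $\odot_L$ commutes with pull-back along face-preserving $*$-homomorphisms. The restriction and associativity axioms, applied to generators, show that $\odot_L$ has marginals $\varphi_1,\varphi_2$ and is associative. So $\odot_L$ is an $m$-faced universal product of states \cite[Theorem 4.9]{GHU23}.

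For $m=2$, the coincidences among these products were found in \cite[Theorem 5.10, Propositions 6.13 and 6.16]{GHU23} by following weights along paths in graphs. Twists describe them for every $m$.

\begin{cor}
Let $L$ and $L'$ be $m$-tuples of universal lifts for the same product $\boxtimes$. Then $\odot_L=\odot_{L'}$ if and only if $L'$ is obtained by conjugating all members of $L$ with a single twist $\Phi^{\alpha,\beta}$ or, for the free product, $\Phi^{\alpha,\beta}R$.
\end{cor}

\begin{proof}
Twists fix $\Omega$, so the condition is sufficient. For the converse, let every face of $A_1$ be $\Lop(E)$ and every face of $A_2$ be $\Lop(F)$, each represented identically. Since $f=\rho^{(1)}(t_f)\Omega$ and $e=\lambda^{(1)}(t_e)\Omega$, the inner products of the $2m$ vectors
\[
\lambda^{(i)}(t_e)f,\qquad\rho^{(i)}(t_f)e\qquad(1\le i\le m)
\]
are values of $\varphi_1\odot_L\varphi_2$. By Theorem \ref{thm:main}, each vector is zero or a unimodular multiple of $ef$ or $fe$, and it determines the lift it comes from. The inner products tell us which vectors vanish, which lie on a common line, and their relative phases on each line. Hence the vectors for $L'$ arise from those for $L$ by multiplying $ef$ and $fe$ by phases and possibly exchanging them. One of the stated twists does exactly this, and so it carries $L$ to $L'$.
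\end{proof}

For example, the tuples $((\lambda^\zeta,\rho^\zeta),(\lambda^1,\rho^1))$ with $\zeta\in\T$ give pairwise different two-faced independences. This is the deformation of tensor independence found in \cite{GHU23}.

\section{Conclusion and future research}

Up to twisting, each of the two products has just two left universal lifts, a boolean one and a unital one. The alternative $\lambda(P)=P$ or $\lambda(\id)=\id$ in Lemma \ref{lm:dichotomy}, and all of Lemma \ref{lm:twist}, were proved without reference to words. They hold for any monoidal product of pre-Hilbert spaces with unit object $\C\Omega$. They may therefore be useful in the search for further products and lifts, for instance ones that realize the candidate independences whose positivity is left open in \cite{GV24}.

\end{document}
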